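\documentclass[12pt,prd,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,bm}
\begin{document}

\title{Charmless weak $B_s$ decays to unstable strange mesons:
analytic structure and convergent expansion of the form factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The momentum dependence of the form factors of weak $B_s$ transitions to
$K^*$ and orbitally excited strange mesons is studied without a quark model
and without treating the final meson as stable. For every final hadronic state
the amplitude is proved to be analytic in a strip of the complex recoil
rapidity. Causality and the mass spectrum give a half-width of $53^\circ$ at
the $K^*(892)$ mass and about $43^\circ$ at 1.43~GeV. To all orders of hadronic
perturbation theory it is at least $77.2^\circ$ for masses up to 1.87~GeV. This
yields a series which converges geometrically in the whole semileptonic range.
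For $K\pi$ states the half-width cannot exceed $82.5^\circ$, because $B^*$
exchange produces branch points at complex $q^2$. They survive $K\pi$
rescattering, and one of them persists at the resonance pole. Thus the cut-plane
analyticity behind the $z$ expansions and their unitarity bounds fails at finite
width. The singular term is obtained in closed form. For $K_0^*(700)$ its branch
point lies only about 2~GeV$^2$ from the semileptonic range.
\end{abstract}

\maketitle

\section{Introduction}

Semileptonic $B_s$ decays to strange mesons give access to $|V_{ub}|$, and the
excited modes are a background to $B_s\to Kl\nu$. Their kinematical range is
broad, so the $q^2$ dependence of the form factors has to be under control.
Faustov and Galkin \cite{fg} calculated this dependence for $K$, $K^*$,
$K_0^*$, $K_1$ and $K_2^*$ in a relativistic quark model, with estimated
errors of 5--10\%. All final mesons were treated there as stable bound states.

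Present analyses replace the model by a series in the conformal variable $z$
\cite{bgl,bsz}. Subthreshold cuts were included in Ref.~\cite{gg}, and the
resulting unitarity-bounded series was recently applied to $B_s\to K^{(*)}$
\cite{gub}. Lattice QCD has begun to treat the vector meson as a resonance
\cite{lesk,erben}, and the $B\to\rho$ calculation \cite{lesk} also uses the $z$
series. This series rests on the assumption that all singularities in $q^2$ lie
on the real axis. However, every strange meson except the kaon decays strongly.

Here we establish what replaces this assumption at finite width.
\begin{enumerate}
\item For any final state, including $K\pi$ and $K\pi\pi$, the form factors are
analytic in the explicit domains (\ref{b1}) and (\ref{b2}). The series
(\ref{series}) therefore converges in the whole decay range.
\item The $K\pi$ partial waves and the resonance form factors have complex
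branch points (\ref{tpm}), with coefficients (\ref{real}) and (\ref{pole}).
Hence the domain (\ref{b2}) is close to optimal, and no square-summable $z$
series represents these form factors.
\item In the dispersive representation of Sec.~\ref{sec:frame} the singular
term of a resonance form factor can be split off exactly, Eq.~(\ref{split}).
\end{enumerate}

The tools have a long history. Our nonperturbative argument adapts those of
Lehmann and Oehme \cite{leh}, and all-order analyticity proofs for stable
particles go back to Nambu and Symanzik \cite{ns}. Anomalous thresholds of the
triangle graph are well understood \cite{ksw,lms}, and it is known that an
unstable external particle can produce them \cite{hill}. They were studied for
nonlocal $B\to(P,V)\gamma^*$ form factors in Ref.~\cite{mhk} and for two-body
matrix elements in Ref.~\cite{bri}. Closest to Sec.~\ref{sec:res} are the
dispersive treatments of $B\to\pi\pi l\nu$ \cite{kang,hkt}. They include the
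$B^*$ pole, so singularities of this type are implicit in their formulas. To our
knowledge, neither the domains (\ref{b1}), (\ref{b2}) nor the consequences for
the $q^2$ expansion of local resonance form factors have been given before.

\section{Kinematics and dispersive framework}
\label{sec:frame}

We neglect electromagnetism and isospin breaking, so that $B^*$ is stable. The
masses of $B_s$, $B$, $B^*$, $K$ and $\pi$ are \cite{pdg}, in GeV,
\[
M=5.3669,\quad M_B=5.2796,\quad M_*=5.3248,\quad m_K=0.4956,\quad m_\pi=0.1380 .
\]
Let $J$ be a local $b\to u$ current. Let $X$ be an outgoing state of light
hadrons with flavor $u\bar s$, total momentum $P$ and mass $\sqrt s<M_B$. The
momenta in $X$ are real and are kept fixed, or smeared at fixed $P$. We consider
\[
T(p)=\langle X|J(0)|\bar B_s(p)\rangle .
\]
In the rest frame of $X$, with a real unit vector ${\bf n}$,
\begin{equation}\label{rap}
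p=M(\cosh y,{\bf n}\sinh y),\qquad
t\equiv q^2=(p-P)^2=M^2+s-2M\sqrt s\cosh y .
\end{equation}
The decay range is $0\le y\le y_m=\ln(M/\sqrt s)$. For complex $y=a+ib$,
\begin{equation}\label{vw}
p=M(v\cos b+iw\sin b),\quad v=(\cosh a,{\bf n}\sinh a),\quad
w=(\sinh a,{\bf n}\cosh a).
\end{equation}

Two published representations will be used.

The first is the Jost--Lehmann--Dyson representation \cite{jld}, in the form
used in Ref.~\cite{leh}. Suppose that the Fourier transform of a matrix element
of a causal commutator vanishes unless either $p$ is future directed with
$p^2\ge M_1^2$, or $P-p$ is future directed with $(P-p)^2\ge M_2^2$. Then, up to
subtractions polynomial in $p$, the retarded commutator equals
\begin{equation}\label{jld}
\int\frac{d^4\xi\,d\chi^2\;\Phi(\xi,\chi^2)}{\chi^2-(p-\xi)^2}.
\end{equation}
On the support of $\Phi$ both $\xi$ and $P-\xi$ lie in the closed forward cone,
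and
\begin{equation}\label{supp}
\chi\ge\max\bigl\{0,\ M_1-\sqrt{\xi^2},\ M_2-\sqrt{(P-\xi)^2}\bigr\}.
\end{equation}

The second is needed only for the rescattering and the resonance poles. Let
$f_l(s,t)$ be a $K\pi$ partial wave with its threshold factor removed, and $h_l$
the projection of the $B^*$ pole. Elastic unitarity is solved by the
Muskhelishvili--Omn\`es representation \cite{kang,hkt}
\begin{equation}\label{mo}
f_l(s,t)=h_l(s,t)+\Omega_l(s)\left[W_l(s,t)+\frac{s^n}{\pi}
\int_{s_{\rm th}}^\infty\frac{ds'\,\sin\delta_l(s')\,h_l(s',t)}
{s'^n|\Omega_l(s')|(s'-s)}\right].
\end{equation}
Here $s_{\rm th}=(m_K+m_\pi)^2$, $\delta_l$ is the $I=1/2$ phase shift, and
$\Omega_l$ is its Omn\`es function. The polynomial $W_l$ has degree less than
$n$ in $s$, and $n$ is large enough for convergence. The phase is analytic in
the elastic region, and $f_l(s+i0,t)=S_lf_l(s-i0,t)$ with $S_l=e^{2i\delta_l}$.

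\section{Form factors of the weak transitions of $B_s$ to strange states
of given mass}
\label{sec:dom}

\subsection{Domain following from causality}

We show that $T$ is analytic for $|{\rm Im}\,y|<\beta_1$, where
\begin{equation}\label{b1}
\cos\beta_1=\frac{M^2-M_1d}{M(M_1-d)},\qquad
M_1=M+2m_\pi,\quad d=M_B-\sqrt s .
\end{equation}
The right-hand side lies between 0 and 1 for $m_K\le\sqrt s<M_B$.

The reduction formula for the initial meson expresses $T$ through the retarded
commutator of $J$ with the $B_s$ source, taken between the vacuum and $X$. The
source creates states of mass at least $M_1$, and $J$ creates states of mass at
least $M_B$. Thus Eq.~(\ref{jld}) holds with $M_2=M_B$.

Put $\nu=\sqrt{\xi^2}$ and $c=\cos b>0$. The reverse triangle inequality gives
$\sqrt{(P-\xi)^2}\le\sqrt s-\nu$. Hence $\chi\ge\max\{M_1-\nu,\,d+\nu\}$. Since
$v\cdot\xi\ge\nu$, Eq.~(\ref{vw}) gives
\[
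{\rm Re}\,(p-\xi)^2\le M^2+\nu^2-2M\nu c .
\]
The right-hand side is smaller than $(M_1-\nu)^2$ for $\nu<\nu_1$, and smaller
than $(d+\nu)^2$ for $\nu>\nu_2$, where
\[
\nu_1=\frac{M_1^2-M^2}{2(M_1-Mc)},\qquad \nu_2=\frac{M^2-d^2}{2(d+Mc)} .
\]
The condition $\nu_2<\nu_1$ is equivalent to $Mc(M_1-d)>M^2-M_1d$, that is, to
$|b|<\beta_1$. In this case the denominator in Eq.~(\ref{jld}) has a positive
real part on the whole support. It is bounded away from zero because $\xi$
ranges over a compact set. This proves the statement.

\subsection{Domain valid to all orders}

The above argument does not use the fact that the $b$ flavor is carried
continuously from $B_s$ to the current. We now use it, in the perturbation
theory of a local hadronic Lagrangian which has the physical masses and
conserves flavor. The only spectral facts needed are these:
\begin{itemize}
\item every $b$-flavored hadron has mass at least $M_B$;
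\item every strange $b$-flavored hadron other than $B_s$ is heavier than $M$;
\item every strange hadron has mass at least $m_K$.
\end{itemize}
As usual \cite{ns}, the graphs are taken to be made convergent by subtractions
or by heavier regulator fields. Polynomial numerators play no role.

We show that every graph is analytic for $|{\rm Im}\,y|<\beta_2$, where
\begin{equation}\label{b2}
\cos\beta_2=\max\{\varphi(m_K),\varphi(\sqrt s)\},\qquad
\varphi(m)=\frac{M^2-M_B^2+m^2}{2Mm}.
\end{equation}
For $m_K\le\sqrt s\le(M^2-M_B^2)/m_K=1.875$~GeV the first entry is the larger
one, and $\beta_2=77.2^\circ$. This interval contains all the mesons of
Ref.~\cite{fg}.

Fix $a$ and go to the rest frame of $v$, where
$p=(M\cos b,\,i{\bf n}M\sin b)$ and $P$ is real. Flavor conservation provides a
path of $b$-flavored lines from the $B_s$ vertex to the current. We mark these
lines and route $p$ along them, so that all other lines carry real momenta.

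A marked line of mass $m$ has spatial momentum ${\bf k}\pm i{\bf n}M\sin b$ with
real ${\bf k}$. Its on-shell energy $E$ satisfies
\begin{equation}\label{ree}
{\rm Re}\,E\ge\sqrt{{\rm Re}\,E^2}=\sqrt{\bar m^2+{\bf k}^2},\qquad
\bar m^2=m^2-M^2\sin^2b .
\end{equation}
Thus it acts as a particle of effective mass $\bar m$. For $B_s$ this mass is
$\bar M=M\cos b$, and for $B$ we call it $\bar M_B$. The inequality
$\cos b>\varphi(m)$ is equivalent to $\bar M_B^2>(\bar M-m)^2$. So for
$|b|<\beta_2$ all effective masses are real and positive, and
\begin{equation}\label{two}
\bar M_B+m_K>\bar M,\qquad \bar M_B+\bar M>\sqrt s .
\end{equation}

Integrating over the loop energies, we obtain a sum over time orderings. Each
intermediate state gives a denominator ${\cal E}_{\rm in}-\sum E_j$. The sum
runs over the internal lines present and over the particles of $X$ already
emitted. Let $\mu$ be the sum of their masses, with the effective masses used
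for marked lines. If the real parts of their momenta add up to ${\bf Q}$, then
Eq.~(\ref{ree}) gives
\[
{\rm Re}\sum E_j\ge\sqrt{\mu^2+{\bf Q}^2}.
\]
There are four kinds of intermediate states.

(i) Neither $B_s$ nor the current has acted. Then ${\cal E}_{\rm in}=0$, and the
denominator has a negative real part.

(ii) Only $B_s$ has acted. Then ${\cal E}_{\rm in}=\bar M$ and ${\bf Q}=0$, and
at least one marked line is present. Suppose that a marked line is strange.
Then $\mu>\bar M$, because a state consisting of a single $B_s$ line is an
external-leg correction and has been amputated. If no marked line is strange,
another particle must carry the strangeness, and $\mu\ge\bar M_B+m_K>\bar M$.
In both cases the real part is negative.

(iii) Only the current has acted. Then ${\cal E}_{\rm in}=P^0-\bar M$,
${\bf Q}={\bf P}$ and $\mu\ge\bar M_B$. The real part is at most
\[
\sqrt{s+{\bf P}^2}-\sqrt{\bar M_B^2+{\bf P}^2}-\bar M
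\le\max\{0,\sqrt s-\bar M_B\}-\bar M<0 .
\]

(iv) Both have acted. Then ${\cal E}_{\rm in}=P^0$ and ${\bf Q}={\bf P}$, and
the number of marked lines is even. If it is zero, the denominator does not
depend on $p$. Otherwise, since the state is strange, Eq.~(\ref{two}) gives
\[
\mu\ge\min\{\bar M_B+\bar M,\ 2\bar M_B+m_K\}>\sqrt s ,
\]
and the real part is again negative.

Hence every $p$-dependent denominator stays away from zero, uniformly in the
loop momenta. This holds on the whole segment from $a$ to $a+ib$. It also holds
in a complex neighborhood of the segment, since the derivatives of the energies
with respect to $p$ are bounded.

The remaining denominators keep their $i0$ and describe the final-state
interaction. They define a fixed distribution in the loop momenta, provided $X$
is smeared or lies off its own thresholds and Landau singularities. This
distribution acts on a smooth function which is analytic in $y$, so the result
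is analytic in $y$. The continuations obtained for different $a$ equal the
physical amplitude on real intervals. They therefore join into one function on
the strip, which proves Eq.~(\ref{b2}).

For $\sqrt s>1.875$~GeV the point $y=i\beta_2$ corresponds to $t=M_B^2$. The
strip is then exactly optimal for the form factors which have the $B$ pole.

\subsection{From amplitudes to form factors}

Project $X$ on spin $j$ with polarization tensor $\epsilon$, and let
$\Pi({\bf p})=\epsilon^*_{i_1\dots i_j}p^{i_1}\cdots p^{i_j}$. In the rest frame
of $X$ the time component of a vector or axial current is proportional to $\Pi$.
The spatial part is a combination of $\bm\nabla\Pi$, ${\bf p}\,\Pi$ and
${\bf p}\times\bm\nabla\Pi$.

Both proofs give analyticity in all components of ${\bf p}$ near ${\bf p}=0$.
By rotational covariance the coefficients of these structures are power series
in ${\bf p}^2=M^2\sinh^2y$. Elsewhere in the strip ${\bf p}^2\ne0$, and the
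nonvanishing structures are linearly independent. So the coefficients are even
analytic functions of $y$ in the strip, and hence analytic functions of $t$ in
its image. The usual form factors, such as $V$, $A_{0,1,2}$ or $r_\pm$ of
Ref.~\cite{fg}, are linear combinations of them with coefficients polynomial in
$t$. They have the same property.

\section{Form factors of the weak transitions of $B_s$ to $K^*$ and
orbitally excited $K_J^*$ resonances}
\label{sec:res}

\subsection{The $B^*$ pole}

We treat in detail the timelike helicity amplitude
\[
H=q_\mu\langle(K\pi)_{I=1/2}|\bar u\gamma^\mu\gamma_5b|\bar B_s\rangle ,
\]
whose $P$ wave contains $A_0$. Let $x$ be the cosine of the angle between the
kaon and $B_s$ in the $K\pi$ frame. Let $Y$ be the kaon rapidity in this frame,
\[
\cosh Y=\frac{s+\Delta}{2m_K\sqrt s},\qquad \Delta=m_K^2-m_\pi^2 .
\]
We write
\begin{equation}
H=\sum_l(2l+1){\cal K}^lf_l(s,t)P_l(x),\qquad {\cal K}=2Mm_K\sinh y\sinh Y .
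\end{equation}

The process $\bar B_s\to\bar B^*K$, followed by the weak transition
$\bar B^*\to\pi$, gives a pole $R(s,t)/(M_*^2-u)$ in $u=(p-p_K)^2$. Define the
$B_sB^*K$ vertex as $g\,\epsilon^*\!\cdot p_K$, and define $\tilde A_0$ by
$q_\mu\langle\pi^+|\bar u\gamma^\mu\gamma_5b|\bar B^{*0}\rangle
=2M_*\tilde A_0(t)\,\epsilon\cdot q$. Summing over the polarizations and charge
states we get, up to a constant phase,
\begin{align}
R&=\sqrt6\,gM_*\tilde A_0(t)\,N(s,t),\label{res}\\
N&=\frac{(M^2-M_*^2-m_K^2)(M_*^2+m_\pi^2-t)}{4M_*^2}
-\frac{s-m_K^2-m_\pi^2}{2}.\nonumber
\end{align}
The form factor $\tilde A_0$ connects two stable particles. For it we keep the
usual assumption of analyticity in the cut plane, apart from the $B$ pole.

Introduce the angle $\alpha$ by
\begin{equation}
\cos\alpha=\frac{M^2+m_K^2-M_*^2}{2Mm_K}=0.1308,\qquad\alpha=82.5^\circ .
\end{equation}
Then $M_*^2-u={\cal K}(x_0-x)$ with
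${\cal K}x_0=2Mm_K(\cosh y\cosh Y-\cos\alpha)$. The projection of the pole is
\begin{equation}\label{born}
h_l=\frac{R\,Q_l(x_0)}{{\cal K}^{l+1}},\qquad
Q_l(x_0)=\frac12P_l(x_0)\ln\frac{x_0+1}{x_0-1}+\text{polynomial}.
\end{equation}
Direct multiplication gives
${\cal K}^2(x_0^2-1)=(m_K^2/s)(t-t_+)(t-t_-)$, where
\begin{align}\label{tpm}
t_\pm(s)&=M^2+s-2M\sqrt s\cosh(Y\pm i\alpha)\nonumber\\
&=28.483-0.4163\,s\mp10.736\,i\sqrt{(s-s_{\rm th})\,[s-(m_K-m_\pi)^2]}
\end{align}
in GeV units. We choose the sign of ${\cal K}$ so that $x_0=1$ at the point
considered. The leading singular term is then
\begin{equation}\label{log}
h_l\simeq-\frac{R}{2{\cal K}^{l+1}}\ln(t-t_\pm).
\end{equation}

At these points the momenta are collinear. Since $N$ is the product
${\bf p}_K\cdot{\bf p}_\pi$ in the $B^*$ rest frame,
\[
N^2=\frac{\lambda(M^2,M_*^2,m_K^2)\,\lambda(t_\pm,M_*^2,m_\pi^2)}{16M_*^4}\ne0,
\]
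where $\lambda$ is the K\"all\'en function. The zeros of $\tilde A_0$ are
isolated. So the coefficient in Eq.~(\ref{log}) is nonzero except possibly for
isolated $s$. The same pole occurs in the other helicity amplitudes. For
helicity $\pm1$ the projection has an extra factor $1-x^2$, which turns the
logarithm into $(t-t_\pm)\ln(t-t_\pm)$.

The branch points lie at $y=Y\pm i\alpha$. Thus already at tree level the strip
(\ref{b2}) cannot be widened beyond $82.5^\circ$ for $K\pi$ states.

\subsection{Rescattering at real $K\pi$ mass}

Substituting $s=m_K^2+m_\pi^2+2m_Km_\pi\cosh Y'$ in Eq.~(\ref{tpm}), we find
that the points $t_\pm(s)$ with $s\ge s_{\rm th}$ form the boundary of the
domain
\begin{equation}\label{dom}
{\cal D}=\{t=M_*^2+m_\pi^2-2M_*m_\pi\cosh\eta:\ |{\rm Im}\,\eta|<\alpha'\},
\qquad \cos\alpha'=\frac{M^2-M_*^2-m_K^2}{2M_*m_K}.
\end{equation}
Here $\alpha'=87.8^\circ$. The domain lies to the left of a hyperbola with
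vertex $t_v=28.32$~GeV$^2$, and it contains the decay range. In what follows
the $B$ pole is understood to be factored out.

We first show that $h_l(s',t)$ is analytic in ${\cal D}$ for every real
$s'\ge s_{\rm th}$. Take real $t<t_v$ and $-1\le x\le1$. If ${\cal K}$ is real,
then $|M_*^2-u|\ge2Mm_K(1-\cos\alpha)>0$. If ${\cal K}$ is imaginary, a zero of
$M_*^2-u$ requires $x=0$ and $\cosh y\cosh Y=\cos\alpha$, that is,
\[
t=M^2+s'-\frac{4Mm_Ks'\cos\alpha}{s'+\Delta}.
\]
This expression equals $t_v$ at threshold. It increases with $s'$, because
$4Mm_K\Delta\cos\alpha=0.315$~GeV$^4$ is smaller than
$(s_{\rm th}+\Delta)^2=0.394$~GeV$^4$. So $h_l$ is regular on the half-line
$t<t_v$. The upper and lower halves of ${\cal D}$ are simply connected and
contain neither $t_\pm(s')$ nor a zero of ${\cal K}$. Hence Eq.~(\ref{born})
continues to both of them. It follows that the integral in Eq.~(\ref{mo}) is
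analytic in ${\cal D}$.

Now fix $s$ in the elastic region and put $t=t_+(s)-\varepsilon$ with small
$\varepsilon>0$. The integrand has a branch point at
\[
s'\simeq s-\varepsilon\,(dt_+/ds)^{-1}.
\]
Since ${\rm Im}\,dt_+/ds<0$, this point lies below the contour, while the Cauchy
pole $s'=s+i0$ lies above it. We move the contour up across the pole. The new
integral is regular at $\varepsilon=0$, and the residue adds
\[
2ie^{i\delta_l}\sin\delta_l\,h_l=(S_l-1)h_l
\]
to $f_l$. Near $t_-(s)$ the branch point lies above the contour. We then move
the contour down and cross nothing. Therefore the part of Eq.~(\ref{mo}) which
does not contain $W_l$ has the singular terms
\begin{equation}\label{real}
-\frac{S_l(s)R}{2{\cal K}^{l+1}}\ln(t-t_+),\qquad
-\frac{R}{2{\cal K}^{l+1}}\ln(t-t_-).
\end{equation}
Rescattering only changes the phase of one singularity, as in the Schmid theorem
\cite{schmid}. The same deformation shows that this part is regular at
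$t_\pm(s_0)$ for any other $s_0$ in the elastic region.

No choice of the subtraction functions removes the singularities. Suppose that
$f_l(s_j,t)$ were analytic in the cut $t$ plane for $n+1$ distinct elastic
values $s_0,\dots,s_n$, with $R\ne0$ at $t_+(s_0)$. The $n$th divided difference
of $f_l/\Omega_l$ over these points does not contain $W_l$. In the remaining sum
exactly one term is singular at $t_+(s_0)$, which is a contradiction. So, apart
from the zeros of $R$, cut-plane analyticity can hold for at most $n$ values of
$s$.

\subsection{Resonance poles}

A resonance is a second-sheet pole $S_l^{\rm II}\simeq\gamma_R/(s_R-s)$ with
${\rm Im}\,s_R<0$. For a narrow state $\gamma_R\simeq2iM_R\Gamma_R$. Its form
factor is defined by $f_l^{\rm II}\simeq{\cal F}_R(t)/(s_R-s)$. Unitarity gives
$f_l^{\rm II}=S_l^{\rm II}f_l$, and so the familiar relation
\[
{\cal F}_R(t)=\gamma_Rf_l(s_R,t),
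\]
with $f_l$ on the physical sheet.

We assume that $W_l$ is analytic in ${\cal D}$. This is weaker than the
cut-plane analyticity normally assumed for subtraction functions. The integral
in Eq.~(\ref{mo}) was shown above to be analytic there. Consequently
\begin{equation}\label{pole}
{\cal F}_R(t)=\gamma_R\,\frac{R(s_R,t)\,Q_l(x_0)}{{\cal K}^{l+1}}\bigg|_{s=s_R}
+\text{(function analytic in }{\cal D}).
\end{equation}

The negative imaginary part of $s_R$ moves $t_+$ to the left, into ${\cal D}$.
Its positions are listed in Table~\ref{tab:poles}. For comparison, the boundary
of ${\cal D}$ has ${\rm Re}\,t>28.1$~GeV$^2$ for $|{\rm Im}\,t|<6$~GeV$^2$, and
${\rm Re}\,t>27.6$~GeV$^2$ for $|{\rm Im}\,t|<19$~GeV$^2$. The logarithm in
Eq.~(\ref{pole}) is singular on each of its sheets. Thus ${\cal F}_R$ has a
branch point at $t_+(s_R)$, barring an accidental zero of $\tilde A_0$ at
exactly this point.

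The two heavier states have further open channels. Their residues are sums over
channels, and Table~\ref{tab:poles} refers to the $K\pi$ term. The other
exchanges involve other masses and give other branch points.

\begin{table}
\caption{Branch points of the $B_s\to K_J^*$ pole form factors. The pole masses
are central values from Refs.~\cite{pdg,pr}, and
$t_{\max}=(M-{\rm Re}\sqrt{s_R})^2$. The last four columns are defined in
Sec.~\ref{sec:slres}.}
\label{tab:poles}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
Meson&$\sqrt{s_R}$ (MeV)&$t_+$ (GeV$^2$)&$t_{\max}$ (GeV$^2$)
&$z_{\max}$&$|z_+|$&$z_{\max}/|z_+|$&$r'$\\
\hline
$K_0^*(700)$ &$648-280i$ &$24.2-0.6i$ &22.3&0.170&0.24&0.71&0.38\\
$K^*(892)$   &$890-26i$  &$27.6-5.4i$ &20.0&0.138&0.40&0.35&0.30\\
$K_0^*(1430)$&$1431-110i$&$24.2-18.8i$&15.5&0.091&0.33&0.27&0.20\\
$K_2^*(1430)$&$1424-66i$ &$25.6-18.7i$&15.5&0.092&0.35&0.26&0.20\\
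\end{tabular}
\end{ruledtabular}
\end{table}

An independent check comes from perturbation theory. At lowest order in the
$K_J^*K\pi$ coupling the singular term arises from the triangle graph with
$B^*$, $K$ and $\pi$ lines. The criterion of Ref.~\cite{mhk} for its anomalous
threshold to be on the physical sheet reads here
\[
M_*s+m_\pi M^2>(M_*+m_\pi)(m_K^2+M_*m_\pi).
\]
It holds for all $s\ge s_{\rm th}$. For our mass configuration that analysis
places the singularity in the lower half-plane, in agreement with
Eq.~(\ref{tpm}). The singular term vanishes together with the width, which is
why it is absent in Refs.~\cite{fg,bsz,gub}.

\section{Charmless semileptonic $B_s$ decays}

\subsection{Decays to states of given mass}

Let $\beta$ be $\beta_1$ or $\beta_2$, and define
\begin{equation}\label{zeta}
\zeta=\frac{C(y)-C_0}{C(y)+C_0},\qquad C(y)=\cosh\frac{\pi y}{2\beta},\qquad
C_0=\sqrt{C(y_m)} .
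\end{equation}
The function $C$ maps the strip, with $y$ and $-y$ identified, conformally onto
the right half-plane. So $\zeta$ maps it onto the unit disk. The decay range
becomes the interval $[-r,r]$ with $r=(C_0-1)/(C_0+1)$.

By Sec.~\ref{sec:dom} every form factor is analytic in this disk. Cauchy's
estimate gives, for any $\varrho$ with $r<\varrho<1$ and everywhere in the decay
range,
\begin{equation}\label{series}
\Bigl|F(s,t)-\sum_{k<k_0}a_k(s)\zeta^k\Bigr|\le
\frac{(r/\varrho)^{k_0}}{1-r/\varrho}\,\max_{|\zeta|=\varrho}|F| .
\end{equation}
The differential rates are bilinear in the form factors, so they converge with
the same ratio. This holds for $e$, $\mu$ and $\tau$ modes and for every spin.
It includes the three-body states in which $K_1(1270)$ and $K_1(1400)$ appear.
No assumption is made about subthreshold cuts, inelasticity or the $K_1$ mixing
angle.

The values of $r$ are given in Table~\ref{tab:rates}. The last column shows what
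the widest strip not excluded by Eq.~(\ref{tpm}) would give. It differs little
from the proved result.

\begin{table}
\caption{Half-widths of the strips and convergence ratios of the series
(\ref{series}). The ratio $r(\alpha)$ is a lower limit for strips in the case of
$K\pi$ states.}
\label{tab:rates}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\sqrt s$ (GeV)&Region&$\beta_1$&$r(\beta_1)$&$\beta_2$&$r(\beta_2)$&$r(\alpha)$\\
\hline
0.634&$K\pi$ threshold&$61.1^\circ$&0.55&$77.2^\circ$&0.42&0.39\\
0.892&$K^*(892)$      &$53.1^\circ$&0.53&$77.2^\circ$&0.34&0.31\\
1.27 &$K_1(1270)$     &$45.2^\circ$&0.50&$77.2^\circ$&0.25&0.23\\
1.43 &$K_0^*,\ K_2^*$ &$42.6^\circ$&0.48&$77.2^\circ$&0.22&0.20\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Decays to resonances}
\label{sec:slres}

The unitarity-bounded parametrizations \cite{bgl,gg,gub} have the form
\[
F=\frac{1}{{\cal B}\phi}\sum_ka_kz^k,\qquad \sum_k|a_k|^2\le1,\qquad
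z=\frac{\sqrt{t_\Gamma-t}-\sqrt{t_\Gamma-t_0}}
{\sqrt{t_\Gamma-t}+\sqrt{t_\Gamma-t_0}},
\]
with a Blaschke factor ${\cal B}$ and an outer function $\phi$. Bounded
coefficients make $F$ analytic in the cut plane, apart from real poles. This
contradicts Eqs.~(\ref{real}) and (\ref{pole}). So for the finite-width form
factors the $a_k$ are unbounded, and $\sum|a_k|^2$ diverges. Lowering $t_\Gamma$
to the first threshold does not help, since the branch point is not on the real
axis.

In Table~\ref{tab:poles} we take $t_\Gamma=(M_*+m_\pi)^2$, as in
Ref.~\cite{gub}, and choose $t_0$ so that the decay range is $|z|\le z_{\max}$.
The branch point lies at $z_+=z(t_+)$, well inside the unit disk. At the ends of
the range its contribution to the $k$th term falls as $(z_{\max}/|z_+|)^k/k$,
rather than as $z_{\max}^k$. For $K_0^*(700)$ the ratio is 0.71 instead of 0.17.

Equation (\ref{pole}) removes this singularity. Define $\zeta'$ as in
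Eq.~(\ref{zeta}), with $y$ and $\beta$ replaced by $\eta$ and $\alpha'$ of
Eq.~(\ref{dom}). Take for $C_0^2$ the product of the values of $C$ at the two
ends of the decay range. Then
\begin{equation}\label{split}
{\cal F}_R(t)=\gamma_Rh_l(s_R,t)+\frac{1}{1-t/M_B^2}\sum_kc_k\,\zeta'^{\,k},
\end{equation}
and the series converges for $|\zeta'|<1$. The decay range is $|\zeta'|\le r'$,
with $r'$ given in Table~\ref{tab:poles}. The first term is fixed by the
resonance parameters, the coupling $g$ and the $B^*\to\pi$ form factor.

We finish with a rough estimate of the size of the effect for $K^*(892)$. It is
not used elsewhere. Write the $K^*K\pi$ vertex as
$g_V\,\epsilon\cdot(p_K-p_\pi)$, so that
$\Gamma=g_V^2|{\bf p}_K|^3/(6\pi M_R^2)$. For a narrow state
${\cal F}_R=2g_VM_RA_0/3$. Equations (\ref{log}) and (\ref{pole}) then give
\begin{equation}
\Bigl(1-\frac{t}{M_B^2}\Bigr)A_0\simeq c_A\ln(t-t_+),\qquad
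|c_A|=\frac{3\Gamma}{2g_V|{\cal K}|^2}
\Bigl|\Bigl(1-\frac{t_+}{M_B^2}\Bigr)R\Bigr| .
\end{equation}
We approximate $\tilde A_0$ by its pole,
$2M_*\tilde A_0\approx g_{B^*B\pi}f_B/(1-t/M_B^2)$. The leading-order
heavy-meson chiral Lagrangian with axial coupling about 0.5 gives
$g_{B^*B\pi}\approx40$ and $g\approx34$. We take $f_B=0.19$~GeV and
$\Gamma=52$~MeV, so that $g_V=5.8$. At the branch point $|N|=0.26$~GeV$^2$ and
$|{\cal K}|^2=12.4$~GeV$^4$. This gives $|c_A|\approx0.09$.

The $z^2$ and $z^3$ terms of such a logarithm amount to about 2\% and 0.4\% of
the value $A_0(0)=0.289$ found in Ref.~\cite{fg}. The present central values for
$K^*$ are therefore not called into question. The effect matters for percent-level
calculations and for the justification of their truncation errors.

\section{Conclusions}

The form factors of $B_s$ decays to strange hadronic states were shown to be
analytic in a strip of the recoil rapidity. One strip follows from causality and
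the spectrum alone. A wider one, of half-width $77.2^\circ$, holds to all orders
of hadronic perturbation theory. For $K\pi$ states it is within about $5^\circ$
of the best possible. As a result, the $q^2$ dependence of all the transitions
considered in Ref.~\cite{fg} is given in the whole decay range by a geometrically
convergent series, with the widths of the final mesons included.

The larger domain assumed in the $z$ expansions is not available for unstable
mesons. The $B^*$ pole produces complex branch points already at tree level.
Within the elastic dispersive representation they survive rescattering for any
subtraction functions, and one of them enters the resonance form factor. We gave
its position and coefficient, and a parametrization in which it is treated
exactly. The effect is small for $K^*(892)$. For $K_0^*(700)$ the singularity is
close to the decay range. Nothing here contradicts the standard treatment of
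$B_s\to K$.

Two limitations should be stated. We have not calculated the expansion
coefficients, which must come from lattice QCD, sum rules or data. Also, the
constant in Eq.~(\ref{series}) is finite but is not bounded here by a calculable
susceptibility. A numerical unitarity bound which is valid at finite width
remains to be found.

\begin{thebibliography}{99}
\bibitem{fg} R.~N.~Faustov and V.~O.~Galkin, Phys. Rev. D {\bf 87}, 094028
(2013), arXiv:1304.3255.
\bibitem{bgl} C.~G.~Boyd, B.~Grinstein and R.~F.~Lebed, Phys. Rev. Lett.
{\bf 74}, 4603 (1995); Phys. Rev. D {\bf 56}, 6895 (1997).
\bibitem{bsz} A.~Bharucha, D.~M.~Straub and R.~Zwicky, JHEP {\bf 08}, 098 (2016).
\bibitem{gg} A.~Gopal and N.~Gubernari, arXiv:2412.04388.
\bibitem{gub} N.~Gubernari, arXiv:2605.26213.
\bibitem{lesk} L.~Leskovec, S.~Meinel, M.~Petschlies, J.~Negele, S.~Paul and
A.~Pochinsky, arXiv:2501.00903.
\bibitem{erben} F.~Erben {\it et al.}, arXiv:2603.17900.
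\bibitem{leh} H.~Lehmann, Nuovo Cim. {\bf 10}, 579 (1958); R.~Oehme, Phys. Rev.
{\bf 111}, 1430 (1958).
\bibitem{ns} Y.~Nambu, Nuovo Cim. {\bf 9}, 610 (1958); K.~Symanzik, Prog. Theor.
Phys. {\bf 20}, 690 (1958).
\bibitem{ksw} R.~Karplus, C.~M.~Sommerfield and E.~H.~Wichmann, Phys. Rev.
{\bf 111}, 1187 (1958).
\bibitem{lms} W.~Lucha, D.~Melikhov and S.~Simula, hep-ph/0610330;
M.~A.~Ivanov, D.~Melikhov and S.~Simula, arXiv:2608.18894.
\bibitem{hill} R.~J.~Hill, hep-ph/0606023.
\bibitem{mhk} S.~Mutke, M.~Hoferichter and B.~Kubis, JHEP {\bf 07}, 276 (2024),
arXiv:2406.14608.
\bibitem{bri} R.~A.~Brice\~no, A.~W.~Jackura, F.~G.~Ortega-Gama and
K.~H.~Sherman, arXiv:2012.13338; A.~Bai\~ao-Raposo {\it et al.},
arXiv:2607.24648.
\bibitem{kang} X.-W.~Kang, B.~Kubis, C.~Hanhart and U.-G.~Mei{\ss}ner, Phys.
Rev. D {\bf 89}, 053015 (2014).
\bibitem{hkt} F.~Herren, B.~Kubis and R.~van~Tonder, arXiv:2502.20960.
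\bibitem{pdg} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D
{\bf 110}, 030001 (2024).
\bibitem{jld} R.~Jost and H.~Lehmann, Nuovo Cim. {\bf 5}, 1598 (1957);
F.~J.~Dyson, Phys. Rev. {\bf 110}, 1460 (1958).
\bibitem{schmid} C.~Schmid, Phys. Rev. {\bf 154}, 1363 (1967).
\bibitem{pr} J.~R.~Pel\'aez and A.~Rodas, Phys. Rev. Lett. {\bf 124}, 172001
(2020); J.~R.~Pel\'aez, A.~Rodas and J.~Ruiz de Elvira, Eur. Phys. J. C
{\bf 77}, 91 (2017).
\end{thebibliography}

\end{document}
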